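# Tight bounds for tuning parameterized Lloyd's families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balcan, Dick and White showed that $d^\alpha$-seeding of $k$ centers among $n$ points has $O(nk\Lambda\log n)$ expected discontinuities on an interval of $\alpha$ of logarithmic length $\Lambda$. From this they derived sample bounds for tuning $(\alpha,\beta)$-Lloyds++. We show that the factor $n$ comes only from how randomness is shared between values of $\alpha$. The same algorithm has an efficient implementation with $O(k\Lambda\log n)$ discontinuities, and the best possible bound is $\Theta(\sqrt k\,\Lambda\log n)$. On the whole range $[0,\infty]$, with no assumption on distances, the worst case is $\tilde\Theta(n^3)$ for the original implementation and $\tilde\Theta(n^2)$ for ours. We also determine the sample complexity of tuning $\alpha$, and of tuning $(\alpha,\beta)$, up to constant factors in broad parameter regimes.

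## 1. Setting and results

### 1.1 The algorithm and its couplings

An instance is a metric space $(V,d)$ with at most $n$ points, where $n\ge16$, together with a $[0,1]$-valued loss on outputs. Points may coincide, as in [1], but there are at least $k\ge2$ distinct locations. The main example is the *Hamming loss*: the fraction of points misclassified relative to a target $k$-clustering, under the best matching of clusters.

The algorithm $(\alpha,\beta)$-Lloyds++ of [1] has two phases.

1. **Seeding.** The center $c_1$ is uniform in $V$. Given the sequence $C$ chosen so far, a point $v$ is *eligible* if $d(v,C)>0$. The next center is an eligible point, drawn with probability proportional to $d(v,C)^\alpha$. The case $\alpha=\infty$ is the limit.
2. **Lloyd iterations.** At most $T$ times, form the Voronoi clusters and move the center of each cluster $C_i$ to $\arg\min_{x\in V}\sum_{v\in C_i}d(x,v)^\beta$. For $\beta=\infty$ use the maximum distance. Output the Voronoi partition of the final centers.

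Ties are broken by index, and an empty cluster keeps its center.

Let $P_\alpha$ be the law of $(c_1,\dots,c_k)$. A *coupling* on $I=[a,b]\subseteq[0,\infty]$ is a random piecewise constant map $\alpha\mapsto X_\alpha$ with $X_\alpha\sim P_\alpha$ for every $\alpha\in I$. Its number of *breakpoints* $N$ is the number of pieces minus one.

A learner draws one coupling per training instance and minimizes the average loss. The choice of coupling changes neither the algorithm being tuned nor its expected loss. We use two explicit couplings. Both have independent rounds and use the same $c_1$ for all $\alpha$.

* The **quantile coupling** of [1] sorts the eligible points by decreasing $d(v,C)$ and applies inverse-CDF sampling to a uniform $z_t\in[0,1]$.
* The **race coupling** picks the eligible $v$ maximizing $\alpha\ln d(v,C)+Z_{t,v}$, where the $Z_{t,v}$ are independent standard Gumbel variables. It has the right law by the classical Gumbel-max identity.

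If $a>0$, put $\Lambda=\ln(b/a)$. If $a=0$, put $\Lambda=1+\max\{0,\ln(b\ln R)\}$, where $R>1$ bounds the ratio of nonzero distances. We allow $\Lambda=\infty$.

### 1.2 Previous results

Say that a problem has *sample dimension* $O(D)$ if $O((D+\ln(1/\delta))/\epsilon^2)$ i.i.d. instances suffice to find, with probability $1-\delta$, parameters whose expected loss is within $\epsilon$ of optimal. Define $\Omega(D)$ analogously, for arbitrary learners.

Balcan, Dick and White [1, Theorems 4, 6, 8] proved the following.

* The quantile coupling has $\mathbb EN=O(nk\Lambda\log n)$.
* Tuning $(\alpha,\beta)$ has sample dimension $O(\min(T,k)\log n+\log(1+\Lambda))$.
* Tuning $\alpha$ has sample dimension $O(\log n+\log(1+\Lambda))$. The breakpoints can be approximated in time $\tilde O(n^2k^2\Lambda)$ per instance.

Their only bound free of $\Lambda$ is $N=O(\min\{n^{k+3},n^22^n\})$. By piece counting [2], it gives sample dimension $O(k\log n)$.

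I know of no later improvement of these bounds, and of no sample lower bound for this family. The meta-learning analysis in [3] still assumes bounded $\alpha$ and $R$. Sharma and Suggala [4] give a general one-parameter sample bound that is logarithmic in the expected number of pieces. The paper [5] studies approximation ratios for fixed $\alpha$. The lower bounds in [6, 7] concern other families, such as linkage clustering.

### 1.3 New results

Let $S=\sum_{c\in V^k}\sup_{\alpha\in I}P_\alpha(c)$ be the Shtarkov sum [8] of the seeding family.

**Theorem 1 (breakpoints).** For every instance and interval:

(a) The race coupling satisfies
$$\mathbb EN_{\rm race}\le\min\{k\Lambda\ln n,\ (1+\ln n)^{k-1},\ O(n^2\log^2n)\}.$$
Its pieces can be listed exactly with $O(nk(N_{\rm race}+1))$ real operations.

(b) The quantile coupling satisfies $\mathbb EN_{\rm quant}\le n\,\mathbb EN_{\rm race}$. In particular, $\mathbb EN_{\rm quant}=O(n^3\log^2n)$ on $[0,\infty]$.

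(c) The minimum of $\mathbb EN$ over all couplings is exactly $S-1$, and
$$S-1\le\tfrac12\sqrt k\,\Lambda(\ln n+2).$$

**Theorem 2 (samples).** Put
$$D^*=\min\{\ln n,\ k\ln\ln n,\ \ln(k(1+\Lambda)\ln n)\}.$$

(a) For fixed $\beta$ and $T$, tuning $\alpha\in I$ has sample dimension $O(D^*)$.

(b) For $T\ge1$, tuning $(\alpha,\beta)\in[0,\infty]\times[1,\infty]$ has sample dimension $O(\min(T,k)\log n)$.

Both bounds hold for uniform convergence of the empirical loss, under the race coupling in (a) and under either explicit coupling in (b).

In the next two theorems, $n$ exceeds an absolute constant.

**Theorem 3 (breakpoint lower bounds).**

(a) Suppose $\Lambda\ge1$, $k\Lambda\le n^{1/10}$ and $k\ge C_0\ln^2(\Lambda\ln n)$, where $C_0$ is an absolute constant. For some instance and some interval $[a,ae^\Lambda]$, every coupling has $\mathbb EN=\Omega(\sqrt k\,\Lambda\log n)$.

(b) Suppose $2\log_2n\le k\le n/100$. For some instance, every coupling on $[0,\infty]$ has $\mathbb EN=\Omega(n^2/\log^2n)$, and $\mathbb EN_{\rm quant}=\Omega(n^3/\log^2n)$.

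**Theorem 4 (sample lower bounds).** Let $3\le k\le\sqrt n$, $6/\sqrt n\le\epsilon\le1/480$ and $\delta\le1/15$. Use the Hamming loss.

(a) Fix $T$, a finite $\beta$, and $\Lambda\in[1,\infty]$. For all sufficiently large $a$, tuning $\alpha\in[a,ae^\Lambda]$ has sample dimension $\Omega(D^*)$. The same holds for $[0,\infty]$, with $\Lambda=\infty$.

(b) If $1\le\min(T,k)\le n^{1/5}$, tuning $(\alpha,\beta)$ has sample dimension $\Omega(\min(T,k)\log n)$.

For example, for fixed $k\ge3$, the sample dimension of tuning $\alpha$ drops from $O(\log n)$ to the optimal $\Theta(\log\log n)$, even on the unbounded range.

**Borrowed ideas.** Exponential races were used to parallelize $k$-means++ in [9]. Sharing randomness to keep many samples equal is the idea of correlated sampling [10]. Makur and Singh [11] relate $S$ to the number of distinct values in a coupling. Section 2.3 uses a ball-growth argument familiar from metric embeddings. Our lower bounds extract many bits from one parameter, as do [6, 7].

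## 2. Proof of Theorem 1

Fix a prefix $C$ of centers. For eligible $v$, write $x_v=\ln d(v,C)$ and $p_v=e^{\alpha x_v}/\sum_ue^{\alpha x_u}$. Define
$$g_C(\alpha)=\sum_{u,v}p_up_v(x_u-x_v)_+ .$$
Number the eligible points by decreasing $x_v$, and let $F_i=p_1+\dots+p_i$.

### 2.1 An exact formula

**Lemma 5.** For both explicit couplings,
$$\mathbb EN=\int_I\sum_C P_\alpha(C)\,r_C(\alpha)\,d\alpha, \tag{1}$$
where $C$ ranges over prefixes of lengths $1,\dots,k-1$. For the race, $r_C=g_C$. For the quantile coupling, $r_C=\sum_iF_i'\le ng_C$.

*Proof.* We first show that, for fixed $C$, the expected number of changes of the next center on a fixed interval $J$ is $\int_Jr_C$.

In the race, the next center follows the upper envelope of the lines $\alpha x_v+Z_v$. Let $x_u>x_v$, and let these two lines cross at $(\alpha,y)$. The substitution $(Z_u,Z_v)=(y-\alpha x_u,\,y-\alpha x_v)$ has Jacobian of absolute value $x_u-x_v$. Put $w_j=e^{\alpha x_j}$. The Gumbel distribution function is $\exp(-e^{-z})$, so the density in $\alpha$ of a crossing above all other lines is
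$$(x_u-x_v)\int_{\mathbb R}w_uw_ve^{-2y}\exp\Big(-e^{-y}\sum_jw_j\Big)dy=(x_u-x_v)p_up_v .$$
Summing over pairs gives $g_C$.

In the quantile coupling, differentiation gives
$$F_i'=\sum_{u\le i<v}p_up_v(x_u-x_v)\in[0,g_C].$$
The center changes when some $F_i$ crosses $z_t$. For a given $i$ this has probability $\int_JF_i'$.

In both couplings each point wins on an interval. By induction, the set $J_C$ of parameters producing $C$ is an interval, and it is independent of the next round's randomness. That round therefore adds $\mathbb E\int_{J_C}r_C=\int_IP_\alpha(C)r_C$ expected breakpoints inside $J_C$. Sum over $C$. ∎

This proves (b), given (a).

### 2.2 Bounded intervals, few centers, and running time

Let $Y=\alpha(x_1-x_v)$ with $v\sim p$. Since $p_v\le e^{-Y}$, the mean of $Y$ is at most the entropy of $p$, which is at most $\ln n$. Also $\Pr(Y>y)\le\min(1,ne^{-y})$, so $\mathbb EY^2\le\ln^2n+2\ln n+2$. Finally, $0\le x_1-x_v\le\ln R$. Hence
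$$g_C\le\min\Big\{\frac{\ln n}{\alpha},\ln R\Big\},\qquad \sqrt{\operatorname{Var}_p(x)}\le\min\Big\{\frac{\ln n+2}{\alpha},\ln R\Big\}. \tag{2}$$
Insert the first bound into (1), splitting the integral at $1/\ln R$ if $a=0$. This gives $\mathbb EN_{\rm race}\le k\Lambda\ln n$.

Line $i$ can win at some $\alpha\ge0$ only if $Z_i\ge Z_1,\dots,Z_{i-1}$, which has probability $1/i$. So each prefix has at most $1+\ln n$ extensions in expectation, conditionally on earlier rounds. Thus $\mathbb E(N_{\rm race}+1)\le(1+\ln n)^{k-1}$.

To list the pieces, traverse the tree of realized prefixes, which has at most $k(N_{\rm race}+1)$ nodes. Each node costs $O(n)$ operations: update the distances, and scan the lines for the next vertex of the envelope.

### 2.3 The whole range

Consider the $M\le n^2$ unordered pairs $e$ of points at positive distance, and put $y_e=\ln d(e)$. Run the seeding with parameter $\alpha$. In each round $t\ge2$, represent each eligible point by the pair consisting of that point and its nearest center. Distinct points get distinct pairs.

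Let $p_t(e)$ be the conditional probability of choosing the point represented by $e$, or $0$ if $e$ represents no point. Once $e$ is used, both its endpoints are centers, so it is never used again. Therefore
$$\mathbb E_\alpha\sum_tp_t(e)\le1. \tag{3}$$
Formula (1) becomes
$$\mathbb EN_{\rm race}=\sum_{\{e,f\}}|y_e-y_f|\int_I\mathbb E_\alpha\sum_tp_t(e)p_t(f)\,d\alpha. \tag{4}$$

Let $\nu_e(r)=\#\{f:|y_f-y_e|\le r\}$. Call $j\in\mathbb Z$ a *growth scale* of $e$ if $\nu_e(2^{j+2})\ge2\nu_e(2^{j-2})$. Since $1\le\nu_e\le M$, each residue class modulo 4 contains at most $\log_2M$ growth scales of $e$.

Suppose $|y_e-y_f|\in[2^j,2^{j+1})$. The intervals of radius $2^{j-2}$ around $y_e$ and $y_f$ are disjoint, and both lie within $2^{j+2}$ of either value. So $j$ is a growth scale of whichever of $e,f$ has the smaller count at radius $2^{j-2}$. Charge the term $\{e,f\}$ of (4) to that pair and that scale.

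Fix $(e,j)$. Let $\phi(\alpha)$ be the sum of $\mathbb E_\alpha\sum_tp_t(e)p_t(f)$ over the terms charged to it. By (3), $\phi\le1$. In each nonzero product, the smaller factor is at most $e^{-\alpha2^j}$. There are at most $n$ nonzero products per round, so $\phi\le n^2e^{-\alpha2^j}$. The charge to $(e,j)$ is thus at most
$$2^{j+1}\int_0^\infty\min\{1,n^2e^{-\alpha2^j}\}\,d\alpha=2(1+2\ln n).$$
Hence $\mathbb EN_{\rm race}\le8M(\log_2M)(1+2\ln n)$. This completes (a).

### 2.4 The optimal coupling

Any coupling visits the sequence $c$ with probability at least $\sup_IP_\alpha(c)$. The number of pieces is at least the number of sequences visited, so $\mathbb EN\ge S-1$.

For each feasible $c$, the function $\ln P_\alpha(c)$ is a constant plus a sum of terms $\alpha x_{c_t}-\ln\sum_ve^{\alpha x_v}$. It is therefore concave, and $P_\alpha(c)$ is unimodal in $\alpha$. Split $I$ into finitely many intervals on which every $P_\alpha(c)$ is monotone. We construct the coupling on these intervals from left to right.

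On such an interval $[s,s']$, start from $X_s\sim P_s$.

* If the probability of the current state is nondecreasing, stay in that state.
* Otherwise, leave the current state $c$ at a time $\tau$ with $\Pr(\tau>\alpha)=P_\alpha(c)/P_s(c)$ for $\alpha\in[s,s']$. Jump to $c'$ with probability proportional to $(P'_\tau(c'))_+$, and stay there until $s'$.

Primes on $P$ denote derivatives in $\alpha$. Decreasing states have the correct marginals by construction. The total departure density at $\alpha$ is $\sum_c(-P_\alpha'(c))_+=\sum_c(P_\alpha'(c))_+$. So the arrival density at a nondecreasing state $c'$ is $P'_\alpha(c')$, and its marginals are also correct. By unimodality,
$$\mathbb EN=\sum_c\int_I(P'_\alpha(c))_+\,d\alpha=\sum_c\Big(\sup_IP_\alpha(c)-P_a(c)\Big)=S-1 .$$

The same quantity equals $\frac12\int_I\mathbb E_\alpha|\partial_\alpha\ln P_\alpha(c)|\,d\alpha$. The derivative inside is a sum of $k-1$ martingale differences $x_{c_t}-\sum_vp_vx_v$. Their variances add, so Cauchy–Schwarz and (2) give
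$$S-1\le\frac{\sqrt k}2\int_I\min\Big\{\frac{\ln n+2}\alpha,\ln R\Big\}d\alpha\le\tfrac12\sqrt k\,\Lambda(\ln n+2).\qquad∎$$

## 3. Proof of Theorem 2

The following is a two-parameter version of the expected-piece-count principle in [1, 4].

**Lemma 6.** Let $f:I\times J\to[0,1]$ be a random function. Suppose it is constant on the cells of a random grid made of $K_1$ intervals of $I$ and $K_2$ intervals of $J$, where single points count as intervals. If $\mathbb E(K_1+K_2)\le K$, then $m=O((\ln K+\ln(1/\delta))/\epsilon^2)$ independent copies satisfy $\sup|\frac1m\sum_if_i-\mathbb Ef|\le\epsilon$ with probability $1-\delta$.

*Proof.* Fix the sample, and let $\bar K\ge2$ be its average of $K_1+K_2$. Let $\rho(\alpha,\alpha')$ be the fraction of sample grids that separate $\alpha$ from $\alpha'$.

Let $0<r\le1$. If $\alpha_1<\dots<\alpha_p$ are pairwise more than $r^2/2$ apart in $\rho$, then summing over consecutive pairs gives $(p-1)r^2/2\le\bar K-1$. So $I$ has an $r^2/2$-cover in $\rho$ of size at most $2\bar K/r^2$. The same holds for $J$. The product of these covers is an $r$-cover in empirical $L_2$, so the covering number satisfies $\mathcal N(r)\le(2\bar K/r^2)^2$.

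Symmetrization and Dudley's entropy bound [12] bound the expected supremum by
$$O(m^{-1/2})\ \mathbb E\int_0^1\sqrt{\ln(2\mathcal N(r))}\,dr .$$
By Jensen's inequality this is $O(\sqrt{\ln K/m})$. By McDiarmid's inequality, the supremum exceeds its mean by more than $\sqrt{\ln(1/\delta)/(2m)}$ with probability at most $\delta$. ∎

For (a), take $J=\{\beta\}$ and $K=\mathbb EN_{\rm race}+2$. Theorem 1(a) gives $\ln K=O(D^*)$.

For (b), we count pieces in $\beta$ as in [1]. Given the current centers, one iteration is determined by the signs of at most $kn^2$ functions
$$\beta\mapsto\sum_{v\in C_i}\big(d(x,v)^\beta-d(x',v)^\beta\big).$$
By Rolle's theorem, each vanishes identically or has at most $2n$ zeros. So the iteration is constant on each of at most $n^5$ intervals of $[1,\infty]$.

Iterating gives at most $n^{5T}$ intervals for each seeding. Alternatively, overlaying the partitions of all $n^k$ center tuples gives at most $n^{k+5}$. Now overlay the partitions of the $N+1$ seedings that occur. By Theorem 1, $\mathbb EN=n^{O(1)}$ for both explicit couplings. Lemma 6 therefore applies with $\ln K=O(\min(T,k)\log n)$. ∎

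## 4. Seeding can run branching programs

### 4.1 Simulation

A *program* of depth $h$ consists of:

* disjoint layers $L_0=\{o\},L_1,\dots,L_h$;
* a nonempty successor set $\Gamma(u)\subseteq L_t$ for each $u\in L_{t-1}$;
* for each $t\ge1$, a reference layer $\lambda(t)<t$ and real scores $s(u,v)$ for $u\in L_{\lambda(t)}$, $v\in L_t$;
* a set of accepting points in $L_h$.

Its *size* is $\sum_{t\ge1}|L_t|$. A *run* with parameter $\theta$ starts at $v_0=o$. It picks $v_t\in\Gamma(v_{t-1})$ with probability proportional to $\exp(\theta s(v_{\lambda(t)},v_t))$. Unless stated otherwise, $\lambda(t)=0$, so each point has one fixed score.

All our hard instances have $n$ points and the form $V=A\sqcup B\sqcup U$. The points of $A$ coincide, the points of $B$ coincide, and $|B|=\lfloor n/10\rfloor$. The algorithm never splits $A$ or $B$. Say its output *separates* if it puts $A$ and $B$ in different clusters.

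**Lemma 7.** Consider a program of depth at most $k-2$ and size at most $n/20-k$. Prepend singleton layers to make its depth $h=k-2$. Fix $T$ and a finite $\beta$. For every sufficiently large $a$, there is a metric with $k-1\le|U|\le\text{size}+k$ and the following property.

Let $\theta\ge1$ and $\alpha=a\theta$, and let $v_1,\dots,v_h$ be any run. With probability at least $0.84$ times the probability of that run, we have $c_1\in A$, the next $h$ centers are $v_1,\dots,v_h$, and the output separates exactly when $v_h$ accepts.

*Proof.* Identify $o$ with the location of $A$. Let $U$ consist of $L_1,\dots,L_h$ and one extra point $z$. Let $s^*$ bound all absolute scores, and let $K$ be large. For distinct locations set $d=e^{y/a}$, with $y$ symmetric and defined as follows.

For distinct $u\in L_r$ and $v\in L_t$ with $r\le t$, use the first applicable line:
$$y(u,v)=\begin{cases}-(h+3)K&\text{if }r=t,\text{ or if }r=t-1\text{ and }v\notin\Gamma(u),\\-tK+s(u,v)&\text{if }r=\lambda(t),\\-tK+s^*&\text{otherwise.}\end{cases}$$
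Set $y(z,u)=-(h+3)K$ for accepting $u$, and $y(z,u)=-(h+1)K$ for every other $u\ne z$ in $V$. Set $y(A,B)=-(h+2)K$, and $y(B,v)=0$ for $v\in L_1\cup\dots\cup L_h$.

We have $c_1\in A$ with probability at least $0.85$. Call $\min_{c\in C}y(v,c)$ the *level* of an eligible point $v$. Its sampling weight is $\exp(\theta\cdot\text{level})$.

Suppose the centers so far follow a run through $v_{t-1}$, where $t\le h$. Each $v\in\Gamma(v_{t-1})$ has level $-tK+s(v_{\lambda(t)},v)$. Every other eligible point has level at most $-(t+1)K+s^*$. For large $K$, the next center thus lies in $\Gamma(v_{t-1})$ with probability at least $1-n^{-2}$. Conditionally on this, it has exactly the program's law.

In the last round, all eligible layer points have level $-(h+3)K$, and $B$ has level $-(h+2)K$. The point $z$ has level $-(h+3)K$ if $v_h$ accepts, and $-(h+1)K$ otherwise. So with probability at least $1-n^{-2}$, the last center lies in $B$ if $v_h$ accepts, and is $z$ otherwise. Note that $0.85(1-n^{-2})^k\ge0.84$.

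Finally, take $a$ so large that all nonzero values of $d^\beta$ differ from 1 by less than $1/(2n)$. Then $d$ satisfies the triangle inequality. Moreover, each Lloyd update picks a location of largest multiplicity in its cluster. So centers in $A$ or $B$ stay there. If $B$ has no center, it joins the cluster of $A$, its nearest other location, and never acquires a center. ∎

A program *identifies* the values $\theta_1,\dots,\theta_M\ge1$ if its runs can be labelled so that, under $\theta_j$, the label is $j$ with probability at least $0.9$. Since $0.84\cdot0.9>3/4$, Lemma 7 then gives
$$S\ge\tfrac34M \tag{5}$$
on any interval containing all the values $a\theta_j$.

### 4.2 Tests

A *$q$-way test* with integer weight $w\ge2$ and thresholds $\tau_1<\dots<\tau_{q-1}$ is a successor set made of groups $0,\dots,q-1$. Group $i$ has $w^{q-1-i}$ points, each of score $\sum_{l\le i}(\ln w)/\tau_l$. The test has fewer than $2w^{q-1}$ points.

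Group $i$ is $w^{\theta/\tau_i-1}$ times as likely as group $i-1$. Call group $i$ *correct* if exactly $i$ thresholds lie below $\theta$. If $|\ln(\theta/\tau_l)|\ge\Delta$ for all $l$, then $|\theta/\tau_l-1|\ge\min(\Delta,1)/2$. Hence
$$\frac{\Pr(\text{correct group})}{\Pr(\text{any given other group})}\ge w^{\min(\Delta,1)/2}. \tag{6}$$

**Lemma 8.** Under the hypotheses of Theorem 3(a), some program of depth at most $k-2$ and size at most $\sqrt n$ identifies $\Omega(\sqrt k\,\Lambda\log n)$ values in $[1,e^\Lambda]$. The label depends only on the last point.

*Proof.* Let $w=\lceil n^{1/8}\rceil$, and let $C_1$ be a large constant. Let $g$ be the least integer with
$$\eta:=\Lambda(3/4)^g\le C_1/(\sqrt k\ln n).$$
The program maintains an interval meant to contain $\ln\theta$, initially $[0,\Lambda]$. It has stages $i=g,\dots,1$, and stage $i$ starts with length $\ell_i=\eta(4/3)^i$.

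Stage $i$ repeats a 2-way test
$$r_i=\lceil C_2\,i\,(1+(\ell_i\ln n)^{-2})\rceil$$
times, with $\ln\tau$ at the midpoint of the interval. If group 1 has a majority, it discards the lowest quarter. Otherwise it discards the highest quarter.

The stage can lose $\ln\theta$ only if $|\ln(\theta/\tau)|\ge\ell_i/4$. In that case, by (6), each test is correct with probability $\frac12+\Omega(\min\{1,\ell_i\ln n\})$. For a suitable absolute constant $C_2$, Hoeffding's inequality bounds the stage's failure probability by $2^{-i}/10$. So the final interval, of length $\eta$, contains $\ln\theta$ with probability at least $0.9$. This identifies the values $e^{2j\eta}$ for $0\le j\le\Lambda/(2\eta)$.

The depth is $\sum r_i=O(g^2+k/C_1^2)$, and $g=O(\ln(k\Lambda\ln n))$. So the depth is at most $k-2$ when $C_1$, $C_0$ and $n$ are large.

Each layer needs one test per state, where a state records the earlier stage outcomes and the current vote count. There are at most $2^gk$ states per layer, and $2^g\le(\Lambda/\eta)^3$. The size is therefore at most
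$$2wk^2(\sqrt k\,\Lambda\ln n)^3=O(n^{0.475}\ln^3n)\le\sqrt n.\qquad∎$$

Lemma 8, inequality (5) and Theorem 1(c) prove **Theorem 3(a)**.

**Lemma 9.** For $3\le k\le\sqrt n$ and $\Lambda\in[1,\infty]$, some program of depth at most $k-2$ and size at most $\sqrt n$ identifies $e^{\Omega(D^*)}$ values in $[1,e^\Lambda]$. The label depends only on the last point.

*Proof.* If $k>\Lambda\ln n$, then $D^*=O(\ln k)$. Apply Lemma 8 with $\Lambda=1$ and with $\min\{k,\lfloor n^{1/10}\rfloor\}$ in place of $k$.

Otherwise, put $q=\lfloor(\ln n)^{1/4}\rfloor$ and $w=\lfloor n^{1/(4q)}\rfloor$. Let $h\ge1$ be the largest integer with
$$h\le k-2\quad\text{and}\quad q^h\le\min\{n^{1/4},\Lambda\sqrt{\ln n}\}.$$
Search among the values $\theta_j=\exp(j/\sqrt{\ln n})$, $0\le j<q^h$, with a depth-$h$ tree of $q$-way tests. Place the thresholds at geometric means of consecutive values.

The size is at most $q^hw^q\le\sqrt n$. By (6), the error probability is at most
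$$hq\,w^{-1/(4\sqrt{\ln n})}\le(\ln n)^2e^{-\Omega((\ln n)^{1/4})}=o(1).$$
By maximality of $h$, we have $h\ln q=\Omega(\min\{k\ln\ln n,\ \ln n,\ \ln(\Lambda\ln n)\})$. This is $\Omega(D^*)$ because $k\le\Lambda\ln n$. ∎

### 4.3 Proof of Theorem 3(b)

Let $w=\lceil100\log_2n\rceil$ and $W=\lfloor n/100\rfloor$. Let $Q=2^r$ be the largest power of two not exceeding $n/(400w)$. For $j=j_1Q+j_2$ with $0\le j_1,j_2<Q$, put $J_j=[n^{4j+1},n^{4j+3}]$. The program has three parts.

1. A depth-$r$ tree of 2-way tests of weight $w$, with thresholds $n^{4iQ}$, finds $j_1$.
2. A second such tree finds $j_2$, with thresholds $n^{4(j_1Q+i)}$. Its points are shared by all values of $j_1$. Only its scores depend on $j_1$, through the reference layer $r$.
3. The last layer has $W$ common points of score 0, and one private point for each $j_2$. The successor set consists of the common points and the private point of the computed $j_2$. That private point has score $n^{-4j-2}$, again through the reference layer $r$.

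The size is at most $4Qw+W+Q\le3n/100$, and the depth is $2r+1\le k-2$. So Lemma 7 applies.

For $\theta\in J_j$, every threshold differs from $\theta$ by a factor of at least $n$. Each test therefore errs with probability at most $w^{1/n-1}\le2/w$. The program computes $j$ with probability at least $1-4r/w\ge0.9$. By (5), every coupling has $\mathbb EN\ge\frac34Q^2-1=\Omega(n^2/\log^2n)$.

For the quantile coupling, consider the center prefixes that start in $A$, follow a run until just before the last layer, and compute $j$. For $\alpha\in aJ_j$, they have total probability at least $3/4$.

These prefixes all induce the same multiset of distances $d(v,C)$. Indeed, the successors' scores are determined by $j$, the levels of $z$ and $B$ are fixed, and every other eligible point has level $-(h+3)K$. So the prefixes share one rate $r_C=\sum_iF_i'$. This rate is minus the derivative of the expected rank of the chosen point.

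At the left end of $aJ_j$, the private point has $e^{1/n}$ times the weight of a common point, so the expected rank is at least $W/3$. At the right end the ratio is $e^n$, so the expected rank is at most $1+n(We^{-n}+n^{-2})\le2$. By (1),
$$\mathbb EN_{\rm quant}\ge\tfrac34Q^2(W/3-2)=\Omega(n^3/\log^2n).\qquad∎$$

## 5. Proof of Theorem 4

### 5.1 From bits to samples

**Lemma 10.** Let $V_1,\dots,V_D$ be metrics of the form $A\sqcup B\sqcup U$, with $k-1\le|U|\le3\sqrt n$. Let $Y_i$ indicate that the output on $V_i$ separates. Suppose that for each $\sigma\in\{0,1\}^D$, some allowed parameter gives $\Pr(Y_i=\sigma_i)\ge3/4$ for all $i$. Then the sample dimension is $\Omega(D)$, for $\epsilon$ and $\delta$ as in Theorem 4.

*Proof.* We use Assouad's method [13]. Target $y=1$ consists of $A$, $B$ and $k-2$ parts of $U$. Target $y=0$ consists of $A\cup B$ and $k-1$ parts of $U$. Since $A$ and $B$ are never split, the Hamming loss is always within $3/\sqrt n$ of $\frac1{10}\mathbf 1[Y_i\ne y]$.

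Put $\gamma=120\epsilon\le1/4$. The distribution $\mathcal D_\sigma$ draws $i$ uniformly and uses the target $y=\sigma_i$ with probability $\frac12+\gamma$. For any parameter, let $e_\sigma=\frac1D\sum_i\Pr(Y_i\ne\sigma_i)$. Its expected loss is within $\epsilon/2$ of
$$\tfrac1{10}\big(\tfrac12-\gamma+2\gamma e_\sigma\big).$$
Some parameter has $e_\sigma\le1/4$. So every $\epsilon$-optimal parameter has $e_\sigma\le\frac14+10\epsilon/\gamma=\frac13$. A successful learner thus has $\mathbb Ee_\sigma\le\frac13+\delta\le0.4$ for every $\sigma$.

Changing one bit of $\sigma$ changes the law of $m$ samples by Kullback–Leibler divergence at most $16m\gamma^2/D$. By Pinsker's inequality, the average of $\mathbb Ee_\sigma$ over $\sigma$ is at least $\frac12(1-\sqrt{8m\gamma^2/D})$. Hence $m\ge D/(200\gamma^2)$.

For complementary vectors $\sigma,\bar\sigma$ we have $e_\sigma+e_{\bar\sigma}=1$. So the learner distinguishes $\mathcal D_\sigma$ from $\mathcal D_{\bar\sigma}$ with each error at most $\delta$. By the Bretagnolle–Huber inequality [13], the two errors sum to at least $\frac12e^{-\mathrm{KL}}\ge\frac12e^{-16m\gamma^2}$. Hence $m\ge\ln(1/(4\delta))/(16\gamma^2)$. ∎

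**Proof of (a).** Take the program of Lemma 9, and keep $2^D$ of its values, where $D=\Omega(D^*)$. Index them by $\{0,1\}^D$. Obtain $V_i$ from Lemma 7 by accepting when bit $i$ of the label is 1. Lemma 10 applies to any parameter set containing the values $a\theta_j$. ∎

### 5.2 Proof of (b)

We make each Lloyd iteration extract one base-$q$ digit of $\beta$.

Let $q$ be the largest power of two not exceeding $n^{1/20}$, and let $h_0=\min(T,k-1)$. For digits $j_1,\dots,j_{h_0}\in\{0,\dots,q-1\}$, put
$$u=\sum_{i\le h_0}j_iq^{-i}+\tfrac12q^{-h_0},\qquad\beta=1+\xi u .$$
Here $\xi>0$ is small enough for the finitely many strict comparisons below. Fix any $\alpha\ge50\ln n$.

For each $h\le h_0$ and each bit position of a digit, we build a metric whose output separates exactly when that bit of $j_h$ is 1, with probability at least $3/4$. Lemma 10 with $D=h_0\log_2q$ then proves (b). Call the $q/2$ digits having that bit equal to 1 *accepting*.

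**Points.** The set $U$ consists of $k-1-h$ isolated points and gadgets $t=1,\dots,h$. Gadget $t$ contains:

* *sites* $s_t,c_{t,0},\dots,c_{t,q-1}$;
* *probes* $e_t^+,e_t^-,o_t$, and $p_{t,i,l}$ for $1\le i<t$, $0\le l<q$.

Thus $k-1\le|U|\le k+h(q+4+hq)\le3\sqrt n$.

**Coefficients.** Give each site $x$ of gadget $t$ the following numbers, where $\mu=(j+\frac12)q^{-t}$.

| $x$ | $\rho_x$ | $b_x$ | $\omega_x(i,l)$ |
|---|---|---|---|
| $c_{t,j}$ | $2-2\mu$ | $\mu^2$ | $2\mu lq^{-i}$ |
| $s_t$ | $0$ | $6$ if $t=1$, else $-1$ | $7$ if $i=t-1$, else $0$ |

Let $\psi(\zeta)=(1+\zeta)\ln(1+\zeta)+(1-\zeta)\ln(1-\zeta)$, which increases continuously from $\psi(0)=0$. Put $\zeta_0=1/(10(q+1))$ and $\kappa=\psi(\zeta_0)/2$. Choose $\zeta_x\in[0,\zeta_0]$ with $\psi(\zeta_x)=\kappa\rho_x$.

**Distances.** Distinct locations are at distance $1.5$, with these exceptions.

* The distance is $1.6$ between any two of $A$, the points $s_t$, and the isolated points.
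* It is $1$ between $A$ and $B$, and between sites of the same gadget.
* It is $0.8$ between $c_{i,l}$ and each $p_{t,i,l}$, and between $B$ and $c_{h,l}$ for accepting $l$.
* For a site $x$ of gadget $t$,
$$d(x,e_t^\pm)=1\pm\zeta_x,\qquad d(x,p_{t,i,l})=1-\xi\kappa\,\omega_x(i,l),$$
$$d(x,o_t)=1+\xi\kappa\Big(b_x+\sum_{i,l}\omega_x(i,l)\Big).$$

All nonzero distances lie in $[0.8,1.6]$, so the triangle inequality holds.

**Seeding.** The first center lies in $A$ with probability at least $0.85$. Given this, the other centers are exactly the points $s_t$ and the isolated points, except with probability at most $nk(15/16)^\alpha\le1/n$. Assume that this happens.

**Claim.** After $r\le h$ iterations, the center of gadget $t$ is $c_{t,j_t}$ if $t\le r$, and $s_t$ if $t>r$. The other centers remain in $A$ and at the isolated points.

*Proof.* The claim holds for $r=0$. Suppose it holds for some $r<h$. The isolated points form singleton clusters, and $A\cup B$ forms one cluster. These clusters keep their center locations.

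Gadget $t$ loses exactly the probes $p_{t,i,j_i}$ with $i<t$ and $i\le r$, each to the center $c_{i,j_i}$. Call its remaining points its *core*. The core has $q+1$ sites and $\nu\ge3$ probes. The cluster of gadget $t$ consists of its core and, if $t\le r$, the probes it captures from later gadgets.

First compare costs on the core at $\xi=0$.

* Each site of the gadget costs $q+\nu$.
* Each probe of the gadget costs at least $(q+1)(1-\zeta_0)+1.5(\nu-1)$.
* A point of $B$ costs at least $0.8(q/2)+1.5(q/2+1+\nu)$.
* Any other point is at distance at least $1.5$ from all but at most one core point, so it costs at least $1.5(q+\nu)$.

Each of the last three bounds is at least $q+\nu+0.9$. So for small $\xi$, every site of the gadget beats every other point on the core by more than $0.8$.

Next compare the sites. By Taylor expansion, site $x$ has core cost
$$q+\nu+\xi\kappa\,\Phi(x)+O(\xi^2),\qquad \Phi(x)=\rho_xu+b_x+\sum_{p_{t,i,l}\text{ lost}}\omega_x(i,l).$$
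Let $\pi=\sum_{p_{t,i,l}\text{ lost}}lq^{-i}\in[0,1)$. Then
$$\Phi(c_{t,j})=2u+\mu^2-2\mu(u-\pi)\in[0,5].$$

If $t>r+1$, then $\Phi(s_t)=-1$, so $s_t$ remains the center.

If $t\le r+1$, then $\Phi(s_t)=6$ and $\pi=\sum_{i<t}j_iq^{-i}$. The best site is the one whose $\mu$ is closest to $u-\pi$. Since $j_tq^{-t}<u-\pi<(j_t+1)q^{-t}$, this is uniquely $c_{t,j_t}$.

It remains to include the captured probes when $t\le r$. They lie at distance $0.8$ from $c_{t,j_t}$, the smallest nonzero distance in the space. So they cannot favor another site. They favor any other point by at most $0.8$, and only if that point is itself a captured probe. Hence $c_{t,j_t}$ is still the best center. ∎

**Output.** If $j_h$ is not accepting, the same argument shows that the centers after $h$ iterations form a fixed point. Then $A$ and $B$ stay together.

If $j_h$ is accepting, $B$ joins the cluster of $c_{h,j_h}$ after $h$ iterations, so it is separated from $A$. Since $\beta\le2$ and $1.6^2|U|<0.8^2|B|$, every further iteration places one center in $A$ and one in $B$. They therefore remain separated. This proves (b). ∎

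## 6. What remains open

The bounds on whole-range breakpoints differ by a factor of $O(\log^4n)$. The running time in Theorem 1 is proved for the race coupling only, not for the optimal coupling. The lower bounds for $\alpha$ use intervals far from zero. They show optimality in terms of $n$, $k$ and $\Lambda$, but leave room for improvement on a specific interval such as $[1,20]$.
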